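\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{hyp}{Assumption}
\numberwithin{equation}{section}

\newcommand{\RRR}{\mathbb{R}}
\newcommand{\CCC}{\mathbb{C}}
\newcommand{\ZZZ}{\mathbb{Z}}
\newcommand{\TTT}{\mathbb{T}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calQ}{\mathcal{Q}}
\newcommand{\e}{\varepsilon}
\newcommand{\g}{\gamma}
\newcommand{\om}{\omega}
\newcommand{\s}{\sigma}
\newcommand{\ka}{\kappa}
\newcommand{\p}{\partial}
\newcommand{\ii}{{\rm i}}
\newcommand{\ee}{{\rm e}}
\newcommand{\der}{{\rm d}}
\newcommand{\tf}{\tilde f}

\begin{document}

\title{\bf Response solutions of degenerate strongly dissipative\\
systems for all frequency vectors}
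\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study quasi-periodically forced analytic systems with large damping, near a
possibly degenerate equilibrium of the averaged force. We prove that a response
solution exists for every frequency vector and for every value of the damping
above an explicit threshold. The solution is locally unique and analytic, and it
is the limit of a geometrically convergent iteration. For one degree of freedom
the only hypothesis is that the equilibrium is a zero of odd order; systems with
several degrees of freedom are also covered. We then determine the size of the
solution up to constant factors, and we find the sharp arithmetic threshold
beyond which its strip of analyticity may collapse as the damping grows.
\end{abstract}

\section{Introduction}
\label{sec:1}

This paper concerns the equation
\begin{equation}
\e \ddot x + \dot x + \e g(x) = \e f(\om t) , \qquad x\in\RRR^{m} ,
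\label{eq:1.1}
\end{equation}
where $\g=1/\e$ is the damping coefficient, $\om\in\RRR^{d}$ is the frequency
vector, $g=\nabla V$ is the gradient of a real analytic function, and
\[
f(\psi)=\sum_{\nu\in\ZZZ^{d}} \ee^{\ii\nu\cdot\psi} f_{\nu} ,
\qquad \psi\in\TTT^{d}=(\RRR/2\pi\ZZZ)^{d} ,
\]
is real analytic. For $m=1$ any analytic $g$ is a gradient. A \textit{response
solution} is a solution which is quasi-periodic with frequency vector $\om$.
Both signs of $\e$ are allowed. We write $\tf=f-f_{0}$,
$|\nu|=|\nu_{1}|+\ldots+|\nu_{d}|$ and
$\Sigma_{s}=\{\psi : \max_{j}|{\rm Im}\,\psi_{j}|<s\}$. The norm on $\RRR^{m}$
and $\CCC^{m}$ is the Euclidean one, $\|\cdot\|$ is the supremum norm,
$\langle\cdot\rangle$ is the average on $\TTT^{d}$, and $g'$ is the Jacobian
matrix of $g$.

\begin{hyp}\label{hyp:1}
One has $\om\cdot\nu\neq0$ for all $\nu\neq0$, and $f$ is not constant.
\end{hyp}

This is only a normalisation. Rational relations are removed by lowering $d$,
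and for constant $f$ the response solutions we are after are equilibria.

\begin{hyp}\label{hyp:2}
There are $c_{0}\in\RRR^{m}$, a sign $\s=\pm1$, an odd integer $n\ge1$ and
constants $r,a,L>0$ such that $g(c_{0})=f_{0}$ and, as quadratic forms,
\[
n a |x|^{n-1} \le \s g'(c_{0}+x) \le L \qquad \hbox{for } |x|\le r .
\]
\end{hyp}

For $m=1$ this says exactly that $g-f_{0}$ has a zero of odd order at $c_{0}$,
and we then take $n$ to be that order. Near a zero of even order there is no
response solution \cite{G1}. For $m>1$, the {\L}ojasiewicz inequality for
$\det g'$ shows that Assumption \ref{hyp:2} holds as soon as $g(c_{0})=f_{0}$ and
$\s g'$ is positive definite in a punctured neighbourhood of $c_{0}$. Examples,
with $f_{0}=0$, are $V=|x|^{4}$ and $V=x_{1}^{2}+x_{2}^{4}+x_{1}^{2}x_{2}^{2}$.

To describe what is known, set
\begin{equation}
\beta(\om)=\limsup_{|\nu|\to\infty}\frac{1}{|\nu|}\log\frac{1}{|\om\cdot\nu|}
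\in[0,\infty] .
\label{eq:1.2}
\end{equation}
For $m=1$ and any odd $n$, Gentile \cite{G1,G2} constructed a response solution
$c_{0}+u(\om t,\e)$ for small $\e$ under the Bryuno condition on $\om$, which
implies $\beta(\om)=0$. The main theorem of \cite{G2} gives $u=O(\e)$, analytic in
time and $C^{\infty}$ in $\e$; uniqueness is left open there. Corsi, Feola and
Gentile \cite{CFG} only require $\beta(\om)=0$, with the $\limsup$ restricted to
the modes present in $f$. In the non-degenerate case $n=1$, treated by a fixed
point method in \cite{CCL}, all arithmetic conditions were later removed
\cite{GV1,GMV,WL}.

For $n\ge3$ the closest result to ours is due to Gentile and Vaia \cite{GV2}. For
$m=1$, $d=2$ and $f$ analytic in $\Sigma_{\xi}$, they obtain a response solution
when $\e$ lies in a union of intervals, which may be separated by infinitely many
holes. Their condition for the absence of holes forces
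$\beta(\om)\le\xi/(4(n^{2}+2n-1))$. They ask whether a solution exists inside the
holes, whether one can take $d>2$, and whether one can take $m>1$. Our first
theorem answers the three questions.

Put $\Delta=a(r/8)^{n}$, fix $N$ so large that
\begin{equation}
\sum_{|\nu|>N}|f_{\nu}|\le\Delta , \qquad
S_{N}:=\sum_{0<|\nu|\le N}\frac{|f_{\nu}|}{|\om\cdot\nu|}>0 ,
\label{eq:1.3}
\end{equation}
and define
\begin{equation}
\e_{0}=\min\Big\{\frac{1}{2\sqrt{L}},\,\frac{\Delta}{L S_{N}}\Big\} .
\label{eq:1.4}
\end{equation}
Only finitely many divisors $\om\cdot\nu$ enter this number. Throughout the paper
$\ka$ and $C$ denote positive constants, independent of $\e$, whose values may
change from one occurrence to the next.

\begin{theorem}\label{thm:1}
Under Assumptions \ref{hyp:1} and \ref{hyp:2}, the following holds for all
$0<|\e|<\e_{0}$.
\begin{enumerate}
\item Equation \eqref{eq:1.1} has exactly one solution such that
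$|x(t)-c_{0}|\le r$ for all $t\in\RRR$. It is a response solution
$x_{0}(t)=c_{0}+u(\om t,\e)$. One has $\|u(\cdot,\e)\|\le r/2$, and
$\|u(\cdot,\e)\|\to0$ as $\e\to0$.
\item The explicit iteration \eqref{eq:2.8} satisfies
$\|v_{k}-u\|\le r(1-\ka|\e|^{n+1})^{k}$.
\item The function $u$ is real analytic on $\TTT^{d}\times\{0<|\e|<\e_{0}\}$, and
$u(\cdot,\e)$ is holomorphic in $\Sigma_{s}$ with $s=\ka|\e|^{2n-2}$.
\item If $\s=1$ and $\e>0$, every solution with
$|x(0)-x_{0}(0)|+2\e|\dot x(0)-\dot x_{0}(0)|<r/3$ satisfies
\[
|x(t)-x_{0}(t)|+\e|\dot x(t)-\dot x_{0}(t)|\le C\ee^{-\ka\e^{n}t} ,
\qquad t\ge0 .
\]
\end{enumerate}
\end{theorem}

By item 1, for $m=1$ and small $\e$ the solutions of \cite{G1,G2,CFG,GV2} all
coincide with $x_{0}$ whenever they are defined. Items 1 and 4 also give the local
uniqueness and attractivity for $n\ge3$ asked for in \cite{CFG}.

The arithmetic of $\om$ does matter for the behaviour of $u$ as $\e\to0$. To
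describe it we need one more hypothesis, which is automatic for $m=1$.

\begin{hyp}\label{hyp:3}
With $n$ as in Assumption \ref{hyp:2}, one has $g(c_{0}+x)-f_{0}=O(|x|^{n})$.
\end{hyp}

Let $\p$ be the derivative along the flow $\psi\mapsto\psi+\om t$, and let
$\calQ^{k}$ be the space of functions $w$ such that $w,\p w,\ldots,\p^{k}w$ are
continuous on $\TTT^{d}$. Define
\begin{equation}
\rho(\e)=\inf_{U\in\calQ^{1}}\Big( |\e|\,\|U\|+\|\tf-\p U\|^{1/n}\Big) .
\label{eq:1.5}
\end{equation}

\begin{theorem}\label{thm:2}
Under Assumptions \ref{hyp:1} to \ref{hyp:3} one has
$\ka\rho(\e)\le\|u(\cdot,\e)\|\le C\rho(\e)$ for $0<|\e|<\e_{0}$. If the equation
$\p X=\tf$ has a solution $X\in\calQ^{1}$ then $u=O(\e)$. Otherwise
$\|u(\cdot,\e)\|/|\e|\to\infty$ as $\e\to0$.
\end{theorem}

\begin{theorem}\label{thm:3}
Let Assumptions \ref{hyp:1} to \ref{hyp:3} hold.
\begin{enumerate}
\item Let $f$ be holomorphic in $\Sigma_{\xi}$ with $\xi>\beta(\om)$, and let $X$
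be the zero-average solution of $\p X=\tf$. There is $\zeta\in\RRR^{m}$ such that,
for any $0<s<\xi-\beta(\om)$, the function $u(\cdot,\e)$ is holomorphic in
$\Sigma_{s}$ for small $\e$, and $u(\cdot,\e)/\e\to X+\zeta$ uniformly in
$\Sigma_{s}$.
\item If $\beta(\om)=0$ then $u$, extended by $u(\cdot,0)=0$, is $C^{\infty}$ in
$\e\in(-\e_{0},\e_{0})$.
\item Let $m=1$ and $0<\xi<\beta(\om)$. One can choose the forcing $f$, holomorphic
in $\Sigma_{\xi}$ and with average $g(c_{0})$, and a sequence $\e_{k}\to0^{+}$,
so that $\|u(\cdot,\e_{k})\|/\e_{k}\to\infty$. If moreover $n\ge3$ and $g$ is a
polynomial, then for any $s>0$ only finitely many of the functions
$u(\cdot,\e_{k})$ extend holomorphically to $\Sigma_{s}$.
\end{enumerate}
\end{theorem}

For $m=1$ item 2 is already in \cite{CFG}. Together with item 3, it shows that the
full conclusion of the theorem of \cite{G2} holds for every analytic forcing if
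and only if $\beta(\om)=0$. Item 3 also shows that the holes of \cite{GV2} cannot
in general be filled by solutions analytic in a fixed strip.

The proofs use no perturbation series for existence. We rely instead on the
monotonicity of $g$, a classical tool for bounded and almost periodic solutions of
damped equations; see \cite{A,BCM,CT,Ci,F}. Section \ref{sec:2}, which yields a
continuous solution, belongs to that tradition, and its fixed point argument is
Browder's \cite{B}. The splitting \eqref{eq:1.3} into low and high modes is used
for $n=1$ in \cite{GV1}. The main step is in Section \ref{sec:3}: the forcing keeps
the solution away from the degenerate point, on average over every unit time
interval, and this makes the linearised operator invertible with a bound
polynomial in $1/\e$. That a non-negative coefficient with positive average
produces exponential decay is known for linear almost periodic equations
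\cite{CH}; here we need a quantitative version. Sections \ref{sec:4} and
\ref{sec:5} contain the proofs of Theorems \ref{thm:2} and \ref{thm:3}. We do not
treat the non-scalar damping matrices which \cite{GMV} allows for $n=1$.

\section{The fixed point equation}
\label{sec:2}

In this section and the next one Assumptions \ref{hyp:1} and \ref{hyp:2} are in
force and $0<|\e|<\e_{0}$. We identify a continuous function $w$ on $\TTT^{d}$ with
$t\mapsto w(\om t)$. The orbit $\om t$ is dense, so this preserves the supremum
norm, and $\calQ=\calQ^{0}$ becomes a closed subspace of the bounded continuous
functions on $\RRR$, with $\p=\der/\der t$. Set
\[
G(x)=\s\big(g(c_{0}+x)-f_{0}\big) , \qquad \mu=4\e^{2} , \qquad b=2^{1-n}a .
\]
Note that $\mu L\le1$ and that $|G(x)|\le L|x|$ for $|x|\le r$. The function
$c_{0}+w$ solves \eqref{eq:1.1} if and only if the \textit{residual}
\begin{equation}
\calE(w)=\p^{2}w+\g\,\p w+\s G(w)-\tf
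\label{eq:2.1}
\end{equation}
vanishes.

For real $\tau\neq0$ and bounded continuous $w$ define
\[
(I_{\tau}w)(t)=\int_{0}^{\infty}\ee^{-s}\,w(t-\tau s)\,\der s .
\]
Then $(1+\tau\p)I_{\tau}w=w$. Hence $I_{\tau}$ maps $\calQ^{k}$ into
$\calQ^{k+1}$, and $\|\p I_{\tau}w\|\le2\|w\|/|\tau|$. We shall often use the
identity
\begin{equation}
(\p^{2}+\g\p)\,\e I_{\e}U=\p U , \qquad U\in\calQ^{1} .
\label{eq:2.2}
\end{equation}
The operator
\[
\calD=1+\mu\s(\p^{2}+\g\p)=1+4\s(\e\p+\e^{2}\p^{2})
\]
factorises as $(1+\tau_{1}\p)(1+\tau_{2}\p)$. Here $\tau_{1}=\tau_{2}=2\e$ if
$\s=1$, while $\tau_{1}=2(\sqrt2-1)\e$ and $\tau_{2}=-2(\sqrt2+1)\e$ if $\s=-1$.
Put $K=I_{\tau_{1}}I_{\tau_{2}}$. No non-zero solution of $\calD y=0$ is bounded on
$\RRR$, so $Kw$ is the only bounded solution of $\calD y=w$. Moreover $K$ is the
convolution with a probability density. Thus it preserves the order of scalar
functions, and
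\begin{equation}
K1=1 , \qquad |Kw|\le K|w| , \qquad \|\p Kw\|\le\|w\|/|\e| .
\label{eq:2.3}
\end{equation}
For continuous $w$ with $\|w\|\le r$ define
\begin{equation}
Tw=K\big[w-\mu G(w)+\mu\s\tf\,\big] .
\label{eq:2.4}
\end{equation}
If $w$ is also $C^{2}$, then $\calD w=w-\mu G(w)+\mu\s\tf+\mu\s\calE(w)$.
Therefore, when $\calE(w)$ is bounded,
\begin{equation}
w-Tw=\mu\s K\calE(w) .
\label{eq:2.5}
\end{equation}
It follows that the solutions of \eqref{eq:1.1} with $\|x-c_{0}\|\le r$ correspond
exactly to the fixed points of $T$.

\begin{lemma}\label{lem:2.1}
For $|x|,|y|\le r$ one has $G(x)-G(y)=B(x,y)(x-y)$, where the symmetric matrix
$B(x,y)=\int_{0}^{1}G'(y+s(x-y))\,\der s$ satisfies
\[
\max\Big\{b|x-y|^{n-1},\,\frac{a}{2}|y|^{n-1}\Big\}\le B(x,y)\le L .
\]
\end{lemma}

\begin{proof}
Only the lower bound for $n\ge3$ needs a proof. We have $B(x,y)\ge aJ$, with
$J=n\int_{0}^{1}|y+s(x-y)|^{n-1}\der s$. Projecting on the direction of $x-y$ gives
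$|y+s(x-y)|\ge|s-s_{0}|\,|x-y|$ for some $s_{0}\in\RRR$. Since
$n\int_{0}^{1}|s-s_{0}|^{n-1}\der s\ge2^{1-n}$, the first bound follows. If
$y\neq0$, put $q=x\cdot y/|y|^{2}$ and project on the direction of $y$. This gives
\[
J\ge|y|^{n-1}\,n\int_{0}^{1}(1-s+sq)^{n-1}\der s
=|y|^{n-1}(1+q+\ldots+q^{n-1}) .
\]
The last sum is at least $1$ for $q\ge0$. For $q<0$ it equals
$(1+|q|^{n})/(1+|q|)\ge1/2$.
\end{proof}

\begin{lemma}\label{lem:2.2}
The function $\phi(s)=s-\mu bs^{n}$ is non-decreasing on $[0,2r]$, and
$\|Tw-Tw'\|\le\phi(\|w-w'\|)$ whenever $\|w\|,\|w'\|\le r$.
\end{lemma}

\begin{proof}
On $[0,2r]$ one has $\phi'\ge1-\mu nar^{n-1}\ge1-\mu L\ge0$. By Lemma
\ref{lem:2.1}, $0\le1-\mu B(x,y)\le1-\mu b|x-y|^{n-1}$. Hence
\begin{equation}
|x-\mu G(x)-y+\mu G(y)|\le\phi(|x-y|) ,
\label{eq:2.6}
\end{equation}
and the assertion follows from \eqref{eq:2.3}.
\end{proof}

\begin{lemma}\label{lem:2.3}
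The map $T$ has a fixed point $u\in\calQ^{2}$ with $\|u\|\le r/2$. Every $C^{2}$
function $v$ on $\RRR$ with $\|v\|\le r$ and bounded residual satisfies
\begin{equation}
\|u-v\|\le\big(\|\calE(v)\|/b\big)^{1/n} .
\label{eq:2.7}
\end{equation}
\end{lemma}

\begin{proof}
Define
\begin{equation}
U_{N}=\sum_{0<|\nu|\le N}\frac{f_{\nu}\,\ee^{\ii\nu\cdot\psi}}{\ii\om\cdot\nu} ,
\qquad v_{0}=\e I_{\e}U_{N} , \qquad v_{k+1}=Tv_{k} .
\label{eq:2.8}
\end{equation}
One has $\|v_{0}\|\le|\e|S_{N}\le\Delta/L\le r/8$. By \eqref{eq:2.2},
$\calE(v_{0})=\s G(v_{0})+\p U_{N}-\tf$, so that
\[
\|\calE(v_{0})\|\le L|\e|S_{N}+\Delta\le2\Delta=b(r/4)^{n} .
\]
If $w\in\calQ$ and $\|w-v_{0}\|\le r/4$, then Lemma \ref{lem:2.2} and
\eqref{eq:2.5} give
\[
\|Tw-v_{0}\|\le\phi(r/4)+\mu b(r/4)^{n}=r/4 .
\]
So all $v_{k}$ lie in this ball, and $\|v_{k+j}-v_{k}\|\le\phi^{k}(r/4)$, where
$\phi^{k}$ is the $k$-th iterate of $\phi$. This bound tends to $0$, because
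$0\le\phi(s)<s$ for $0<s\le2r$ and $\phi$ is continuous. Hence $v_{k}$ converges in
$\calQ$ to a fixed point $u$, which belongs to $\calQ^{2}$ and satisfies
$\|u\|\le3r/8$. Finally, if $\delta=\|u-v\|$, then Lemma \ref{lem:2.2} and
\eqref{eq:2.5} give $\delta\le\delta-\mu b\delta^{n}+\mu\|\calE(v)\|$, which is
\eqref{eq:2.7}.
\end{proof}

Uniqueness is the case $\calE(v)=0$ of \eqref{eq:2.7}. Applying \eqref{eq:2.7} to
$v=\e I_{\e}U_{N'}$, with $N'$ fixed, we find
\[
\limsup_{\e\to0}\|u(\cdot,\e)\|\le
\Big(b^{-1}\sum_{|\nu|>N'}|f_{\nu}|\Big)^{1/n} .
\]
Since $N'$ is arbitrary, item 1 of Theorem \ref{thm:1} is proved.

\section{Bounds on the linearised equation and analyticity}
\label{sec:3}

For $n\ge3$ the matrix $G'(u)$ vanishes wherever $u$ does. We first show that $u$
cannot stay too close to zero for long.

\begin{lemma}\label{lem:3.1}
For all $t\in\RRR$ one has $\int_{0}^{1}|u(\om(t+s),\e)|\,\der s\ge\ka|\e|$.
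\end{lemma}

\begin{proof}
Let $P(s)=s^{2}(1-s)^{2}\tf(\om(t+s))$. Take the scalar product of $\calE(u)=0$,
evaluated at time $t+s$, with $P(s)$, and integrate by parts over $[0,1]$. There
are no boundary terms, so
\[
\int_{0}^{1}s^{2}(1-s)^{2}|\tf(\om(t+s))|^{2}\der s
=\int_{0}^{1}\big((P''-\g P')\cdot u+\s P\cdot G(u)\big)\der s
\le\frac{C}{|\e|}\int_{0}^{1}|u|\,\der s .
\]
The left hand side is the value at $\psi=\om t$ of the continuous function
$\psi\mapsto\int_{0}^{1}s^{2}(1-s)^{2}|\tf(\psi+\om s)|^{2}\der s$. If this function
vanished at some $\psi$, then by analyticity $\tf$ would vanish on the whole orbit
of $\psi$, which is dense. As $f$ is not constant, the function has a positive
minimum on $\TTT^{d}$.
\end{proof}

Set
\[
\lambda=\ka_{0}|u|^{n-1} , \qquad \ka_{0}=\min\{a/2,\,r^{1-n}/\e_{0}\} , \qquad
\bar\lambda(t)=\int_{0}^{1}\lambda(t+s)\,\der s .
\]
By Lemma \ref{lem:2.1}, by the choice of $\ka_{0}$, and by Lemma \ref{lem:3.1} with
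Jensen's inequality, one has respectively
\begin{equation}
\lambda\le B(x,u)\le L \quad (|x|\le r) , \qquad |\e|\,\|\lambda\|\le1 , \qquad
\bar\lambda\ge\ka|\e|^{n-1} .
\label{eq:3.1}
\end{equation}

\begin{lemma}\label{lem:3.2}
There is a scalar function $h\in\calQ^{2}$ such that $3/4\le h\le5/4$ and
\[
K[(1-\mu\lambda)h]\le(1-\ka|\e|^{n+1})\,h .
\]
\end{lemma}

\begin{proof}
The function $Y(t)=\int_{0}^{1}(1-s)\lambda(t+s)\,\der s$ belongs to $\calQ^{1}$,
with $\p Y=\bar\lambda-\lambda$ and $\|Y\|\le\|\lambda\|/2$. Put
$h=1+\frac12\s\e I_{\e}Y$. Then $|h-1|\le1/4$ by \eqref{eq:3.1}, and
$\calD h=h+\frac12\mu(\bar\lambda-\lambda)$ by \eqref{eq:2.2}. Consequently
\[
\calD h-(1-\mu\lambda)h=\tfrac12\mu\bar\lambda+\mu\lambda\big(h-\tfrac12\big)
\ge\tfrac12\mu\bar\lambda\ge\ka|\e|^{n+1} .
\]
Now apply $K$, and use $K\calD h=h$ and $h\le5/4$.
\end{proof}

Let $\|w\|_{h}=\sup|w|/h$. If $B$ is a continuous function with values in the real
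symmetric matrices and $\lambda\le B\le L$, then
$|(1-\mu B)w|\le(1-\mu\lambda)h\|w\|_{h}$, also for complex $w$. So Lemma
\ref{lem:3.2} yields
\begin{equation}
\|K[(1-\mu B)w]\|_{h}\le(1-\ka|\e|^{n+1})\|w\|_{h} .
\label{eq:3.2}
\end{equation}
Since $v_{k+1}-u=K[(1-\mu B(v_{k},u))(v_{k}-u)]$ and $\|v_{0}-u\|\le r/4$, this
proves item 2 of Theorem \ref{thm:1}. Taking $B=B(u,u)=G'(u)$ in \eqref{eq:3.2}, we
also see that the operator $\calL w=w-K[(1-\mu G'(u))w]$ is invertible on the
complexification of $\calQ$ by a Neumann series, and that
\begin{equation}
\|\mu\calL^{-1}\|\le M:=C|\e|^{1-n} .
\label{eq:3.3}
\end{equation}
We take $C$ so large that $M\ge1$.

\begin{lemma}\label{lem:3.3}
Item 3 of Theorem \ref{thm:1} holds. Moreover, for all $k\ge1$ there is $C_{k}$ such
that
\begin{equation}
\|\p_{\e}^{k}u(\cdot,\e)\|\le C_{k}|\e|^{-k(2n+1)} .
\label{eq:3.4}
\end{equation}
\end{lemma}

\begin{proof}
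We use the standard device of treating a translation of the angles as a parameter.
Fix $\e$, and with it $\mu$, $K$ and $u$. For small $\theta\in\CCC^{d}$ and
$\eta\in\CCC$ consider
\begin{equation}
\p^{2}w+(\g+\eta)\p w+\s G(w)=\tf(\cdot+\theta) ,
\label{eq:3.5}
\end{equation}
where $G$ is extended holomorphically to a complex neighbourhood of the real ball
$|x|\le r$. This equation is equivalent to
\[
w=K\big[w-\mu G(w)+\mu\s\tf(\cdot+\theta)\big]-\mu\s\eta\,\p Kw .
\]
Indeed a solution $w\in\calQ$ of the latter lies in $\calQ^{1}$, so that
$\p Kw=K\p w$ and $w\in\calQ^{2}$. With $w=u+z$ and
$Q(z)=G(u+z)-G(u)-G'(u)z$, the equation becomes
\begin{equation}
z=\mu\calL^{-1}\Big(\s K[\tf(\cdot+\theta)-\tf\,]-KQ(z)-\s\eta\,\p K(u+z)\Big) .
\label{eq:3.6}
\end{equation}
Let $\delta=\ka_{1}/M$, where $\ka_{1}\le r/2$ is a small constant. By
\eqref{eq:2.3} and \eqref{eq:3.3}, on the ball $\|z\|\le\delta$ the right hand side
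of \eqref{eq:3.6} has norm at most $CM(|\theta|+\delta^{2}+|\eta/\e|)$ and Lipschitz
constant at most $CM(\delta+|\eta/\e|)$. Hence, if $\ka_{1}$ is small enough,
independently of $\e$, it maps the ball into itself with Lipschitz constant $1/2$
for
\begin{equation}
|\theta|<\ka_{1}^{2}/M^{2} , \qquad |\eta|<|\e|\,\ka_{1}^{2}/M^{2} .
\label{eq:3.7}
\end{equation}
The iterates starting from $z=0$ are holomorphic in $(\theta,\eta)$ and converge
uniformly. So the fixed point is holomorphic in the domain \eqref{eq:3.7}.

Let $\theta$ and $\eta$ be real, with $|\g+\eta|>1/\e_{0}$. Then $w=u+z$ is real,
$\|w\|\le r$, and $c_{0}+w(\om t-\theta)$ solves \eqref{eq:1.1} with damping
$\g+\eta$. By uniqueness,
\[
w(\psi)=u\big(\psi+\theta,\,1/(\g+\eta)\big) .
\]
Thus, for each real $\psi$, the right hand side extends to a holomorphic function of
$(\theta,\eta)$ in the domain \eqref{eq:3.7}, bounded by $r$. The extensions
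obtained from different $\psi$ agree on real points, so they patch together. This
proves item 3. Cauchy's estimates give
$\|\p_{\g}^{j}u\|\le C_{j}|\e|^{-j(2n-1)}$, and \eqref{eq:3.4} follows from
$\p_{\e}=-\g^{2}\p_{\g}$.
\end{proof}

\begin{lemma}\label{lem:3.4}
Item 4 of Theorem \ref{thm:1} holds.
\end{lemma}

\begin{proof}
Let $y=x-x_{0}$, $q=y+2\e\dot y$ and $E=|y|^{2}+|q|^{2}$. The hypothesis gives
$E(0)<r^{2}/4$. As long as $|x-c_{0}|\le r$ one has, with $B=B(x-c_{0},u)$,
\[
2\e\dot y=q-y , \qquad 2\e\dot q=-(q-y)-\mu By .
\]
Since $0\le\mu B\le1$, one has $\mu^{2}|By|^{2}\le\mu\,y\cdot By$. Therefore
\[
\e\dot E=-|q-y|^{2}-\mu\,y\cdot By-\mu(q-y)\cdot By
\le-\tfrac12|q-y|^{2}-\tfrac12\mu\,y\cdot By\le-\tfrac16\mu\lambda E .
\]
In the last step we used $B\ge\lambda$, $\mu\lambda\le1$ and
$E\le3(|y|^{2}+|q-y|^{2})$. So $E$ does not increase, $|y|$ stays below $r/2$, and
the solution never leaves the ball. Finally $\dot E\le-\frac23\e\lambda E$, and
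$\int_{0}^{t}\lambda\ge\ka\e^{n-1}(t-1)$ by \eqref{eq:3.1}.
\end{proof}

The proof of Theorem \ref{thm:1} is complete.

\section{The limit of infinite damping}
\label{sec:4}

From now on Assumption \ref{hyp:3} holds too, so that $|G(x)|\le A|x|^{n}$ for
$|x|\le r$, with some $A>0$.

\begin{proof}[Proof of Theorem \ref{thm:2}]
Let $U\in\calQ^{1}$. If $|\e|\,\|U\|>r$, then $\|u\|\le|\e|\,\|U\|$. Otherwise apply
\eqref{eq:2.7} to $v=\e I_{\e}U$, whose residual is $\s G(v)+\p U-\tf$. This gives
\[
\|u\|\le|\e|\,\|U\|+b^{-1/n}\big(A|\e|^{n}\|U\|^{n}+\|\tf-\p U\|\big)^{1/n} .
\]
Hence $\|u\|\le C\rho(\e)$.

For the opposite bound take $U=\g u+\p u$. Then $\tf-\p U=\s G(u)$, so
$\|\tf-\p U\|^{1/n}\le A^{1/n}\|u\|$. From $u=Tu$, \eqref{eq:2.3} and \eqref{eq:2.6}
we get $|\e|\,\|\p u\|\le\|u\|+\mu\|\tf\|$. Since $\mu\le C|\e|\le C\|u\|$ by Lemma
\ref{lem:3.1}, we obtain $|\e|\,\|U\|\le C\|u\|$. Thus $\rho(\e)\le C\|u\|$.

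If $\p X=\tf$ with $X\in\calQ^{1}$, then $\rho(\e)\le|\e|\,\|X\|$. Conversely,
suppose that $\rho(\e_{j})\le C|\e_{j}|$ along a sequence $\e_{j}\to0$. Then there
are $U_{j}\in\calQ^{1}$ with $\sup_{j}\|U_{j}\|<\infty$ and $\p U_{j}\to\tf$
uniformly. Hence $\int_{0}^{t}\tf(\om s)\,\der s$ is bounded in $t$. By the
Bohl--Bohr theorem (see \cite{F}), a bounded primitive of a function in $\calQ$
belongs to $\calQ$. This primitive is the required $X$.
\end{proof}

Now let $f$ be holomorphic in $\Sigma_{\xi}$ and let $0<s<\xi-\beta(\om)$. Denote by
$\calA_{s}$ the space of Fourier series with finite norm
$\|w\|_{s}=\sum_{\nu}|w_{\nu}|\ee^{s|\nu|}$. This norm is submultiplicative, and it
dominates the supremum on $\Sigma_{s}$. By \eqref{eq:1.2}, the function
$X=\sum_{\nu\neq0}f_{\nu}\ee^{\ii\nu\cdot\psi}/(\ii\om\cdot\nu)$ belongs to
$\calA_{s}$.

Set $\widehat G_{\e}(x)=\e^{-n}G(\e x)$. Then $\widehat G_{\e}=G_{n}+O(\e)$, where
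$G_{n}$ is a homogeneous polynomial map of degree $n$. This holds uniformly on
bounded subsets of $\calA_{s}$, together with the first derivative. By scaling,
$G_{n}'(x)$ is symmetric and $G_{n}'(x)\ge na|x|^{n-1}$. So $G_{n}=\nabla V_{n}$,
with $V_{n}(x)=x\cdot G_{n}(x)/(n+1)\ge a|x|^{n+1}/(n+1)$. The function
$\zeta\mapsto\langle V_{n}(X+\zeta)\rangle$ tends to infinity with $|\zeta|$, and
its Hessian is positive definite because $X$ is not constant. Hence there is exactly
one $\zeta\in\RRR^{m}$ such that
\begin{equation}
\langle G_{n}(X+\zeta)\rangle=0 , \qquad \hbox{and} \qquad
B_{0}:=\langle G_{n}'(X+\zeta)\rangle>0 .
\label{eq:4.1}
\end{equation}
For $m=1$ this is the leading order of the bifurcation equation of \cite{G2}.

\begin{lemma}\label{lem:4.1}
For small $\e$ one has $u(\cdot,\e)\in\calA_{s}$, and
$\|u(\cdot,\e)/\e-X-\zeta\|_{s}\to0$ as $\e\to0$.
\end{lemma}

\begin{proof}
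Let $W=\zeta+I_{\e}X$. By dominated convergence $W\to X+\zeta$ in $\calA_{s}$. By
\eqref{eq:2.2}, the function $\e(W+z)$ has zero residual if and only if
\begin{equation}
(\e\p^{2}+\p)z+\s\e^{n}\widehat G_{\e}(W+z)=0 .
\label{eq:4.2}
\end{equation}
Let $R=\s\e^{n}(\e\p^{2}+\p+\s\e^{n}B_{0})^{-1}$, a Fourier multiplier with matrix
symbol $R_{\nu}$. For an eigenvalue $b_{j}$ of $B_{0}$, real $y$ and small $\e$,
\[
|\ii y-\e y^{2}+\s\e^{n}b_{j}|^{2}
=(1-2\s\e^{n+1}b_{j})y^{2}+\e^{2n}b_{j}^{2}+\e^{2}y^{4}
\ge\tfrac12y^{2}+\e^{2n}b_{j}^{2} .
\]
Therefore
\begin{equation}
|R_{\nu}|\le\frac{C|\e|^{n}}{|\om\cdot\nu|+|\e|^{n}} .
\label{eq:4.3}
\end{equation}
In particular $\|R\|\le C$ on $\calA_{s}$, and $Rw\to0$ for any fixed
$w\in\calA_{s}$ with zero average. Define
\[
H=G_{n}'(X+\zeta)-B_{0} , \qquad
Q_{\e}(z)=\widehat G_{\e}(W+z)-G_{n}(X+\zeta)-G_{n}'(X+\zeta)z .
\]
Then \eqref{eq:4.2} reads
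\begin{equation}
(1+RH)z=-R\big[G_{n}(X+\zeta)+Q_{\e}(z)\big] .
\label{eq:4.4}
\end{equation}
To invert $1+RH$ we use that two consecutive divisors cannot both be small, an idea
which appears in tree form in \cite{GV1}. One of $|\om\cdot\nu|$ and
$|\om\cdot(\nu+\nu')|$ is at least $|\om\cdot\nu'|/2$. Since $H$ has zero average,
\eqref{eq:4.3} and dominated convergence give
\[
\|RHR\|\le\sum_{\nu'\neq0}|H_{\nu'}|\,\ee^{s|\nu'|}
\sup_{\nu}|R_{\nu+\nu'}|\,|R_{\nu}|
\le C\sum_{\nu'\neq0}\frac{|H_{\nu'}|\,\ee^{s|\nu'|}\,|\e|^{n}}
{|\om\cdot\nu'|+|\e|^{n}}\longrightarrow0 .
\]
So $(1+RH)^{-1}=(1-RH)(1-(RH)^{2})^{-1}$ exists and is uniformly bounded for small
$\e$.

As $\e\to0$ one has $RG_{n}(X+\zeta)\to0$ by \eqref{eq:4.1}, and $Q_{\e}(0)\to0$. On
the ball $\|z\|_{s}\le\delta\le1$ the Lipschitz constant of $Q_{\e}$ is at most
$C\delta+o(1)$. Hence, for $\delta$ small and fixed and $\e$ small enough, the
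contraction principle gives a solution $z$ of \eqref{eq:4.4} in that ball. It is
real on $\TTT^{d}$, and $\|z\|_{s}\to0$. By uniqueness, $u=\e(W+z)$.
\end{proof}

This proves item 1 of Theorem \ref{thm:3}.

\begin{lemma}\label{lem:4.2}
Item 2 of Theorem \ref{thm:3} holds.
\end{lemma}

\begin{proof}
We first construct a formal solution $y=\sum_{k\ge0}\e^{k}y_{k}$ of
$\e\p^{2}y+\p y+\s\e^{n}\widehat G_{\e}(y)=\tf$, with analytic coefficients. Write
$\widehat G_{\e}(y)=\sum_{k\ge0}\e^{k}\Gamma_{k}$, and set $\Gamma_{k}=0$ for $k<0$.
Take $y_{0}=X+\zeta$, so that $\langle\Gamma_{0}\rangle=0$. For $k\ge1$ we need
\[
\p y_{k}=-\p^{2}y_{k-1}-\s\Gamma_{k-n} .
\]
Suppose that $\Gamma_{0},\ldots,\Gamma_{k-1}$ have zero average. Since
$\beta(\om)=0$, this equation determines an analytic $y_{k}$ up to a constant. The
difference $\Gamma_{k}-G_{n}'(y_{0})y_{k}$ depends only on $y_{0},\ldots,y_{k-1}$,
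and $B_{0}$ is invertible. So the constant can be chosen to make
$\langle\Gamma_{k}\rangle=0$, and the induction continues.

The polynomial $P_{J}=\sum_{k=0}^{J}\e^{k+1}y_{k}$ has residual $O(\e^{J+1})$. By
\eqref{eq:2.7}, $w=u-P_{J}$ is $O(|\e|^{(J+1)/n})$. Fix $k\ge1$ and put
$p=(k+1)(2n+1)$. By \eqref{eq:3.4}, $\p_{\e}^{k+1}w=O(|\e|^{-p})$. On any interval of
length $\ell$, Taylor's formula gives
\[
\sup|\p_{\e}^{k}w|\le C_{k}\big(\ell^{-k}\sup|w|+\ell\sup|\p_{\e}^{k+1}w|\big) .
\]
Apply this to an interval with endpoint $\e$ and length $\ell=|\e|^{p+1}$, and take
$J>nk(p+1)$. We find $\p_{\e}^{k}w\to0$. Hence $\p_{\e}^{k}u\to k!\,y_{k-1}$ as
$\e\to0$ from either side, uniformly in $\psi$ and for every $k\ge1$. As $u\to0$,
the assertion follows.
\end{proof}

\section{Liouville frequency vectors}
\label{sec:5}

It remains to prove item 3 of Theorem \ref{thm:3}. Let $m=1$ and
$g(c_{0}+x)-g(c_{0})=g_{0}x^{n}+O(x^{n+1})$, with $g_{0}\neq0$. Fix $\beta'$ with
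$\xi<\beta'<\beta(\om)$. By \eqref{eq:1.2} we can choose inductively non-zero vectors
$\nu_{1},\nu_{2},\ldots\in\ZZZ^{d}$ such that, with
$\alpha_{k}=\ee^{-\xi|\nu_{k}|}$,
\begin{equation}
|\om\cdot\nu_{k}|\le\ee^{-\beta'|\nu_{k}|} , \qquad
\alpha_{k+1}\le\frac{\alpha_{k}}{k+1} , \qquad
k\sum_{j<k}\frac{\alpha_{j}}{|\om\cdot\nu_{j}|}\le|\nu_{k}| .
\label{eq:5.1}
\end{equation}
Define
\[
f(\psi)=g(c_{0})+\sum_{k\ge1}\alpha_{k}\cos(\nu_{k}\cdot\psi) , \qquad
\delta_{k}=\alpha_{k}^{1/n} , \qquad \e_{k}=\frac{\delta_{k}}{|\nu_{k}|} .
\]
The integers $|\nu_{k}|$ increase strictly, so $f$ is holomorphic in $\Sigma_{\xi}$.
For large $k$ one has $\e_{k}<\e_{0}$. Let $Z(\theta)=(\cos\theta/g_{0})^{1/n}$, where
the real root is taken. The next lemma shows that at $\e=\e_{k}$ the solution follows
the $k$-th mode of the forcing adiabatically.

\begin{lemma}\label{lem:5.1}
As $k\to\infty$ one has $u(\psi,\e_{k})/\delta_{k}-Z(\nu_{k}\cdot\psi)\to0$, uniformly
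in $\psi\in\TTT^{d}$.
\end{lemma}

\begin{proof}
Let $P$ be a real trigonometric polynomial in one variable, and put
\[
U(\psi)=\sum_{j<k}\frac{\alpha_{j}\sin(\nu_{j}\cdot\psi)}{\om\cdot\nu_{j}} , \qquad
v=\e_{k}I_{\e_{k}}U+\delta_{k}P(\nu_{k}\cdot\psi) .
\]
By \eqref{eq:5.1} the first term of $v$ has norm at most $\delta_{k}/k$. By
\eqref{eq:2.2}, the residual of $v$ at $\e=\e_{k}$ is
\[
\calE(v)=\delta_{k}(\om\cdot\nu_{k})^{2}P''+|\nu_{k}|(\om\cdot\nu_{k})P'
+\s G(v)-\sum_{j\ge k}\alpha_{j}\cos(\nu_{j}\cdot\psi) ,
\]
where $P$ and its derivatives are evaluated at $\nu_{k}\cdot\psi$. The first two terms
are $o(\alpha_{k})$, because $\beta'>\xi$. The third one is
$\alpha_{k}(g_{0}P^{n}+o(1))$. Moreover $\sum_{j>k}\alpha_{j}\le\alpha_{k}/k$. Hence
$\limsup_{k}\|\calE(v)\|/\alpha_{k}\le\|g_{0}P^{n}-\cos\|$, and \eqref{eq:2.7} gives
\[
\limsup_{k\to\infty}\,\sup_{\psi}
\big|u(\psi,\e_{k})/\delta_{k}-Z(\nu_{k}\cdot\psi)\big|
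\le\|P-Z\|+\big(\|g_{0}P^{n}-\cos\|/b\big)^{1/n} .
\]
Now let $P$ tend uniformly to the continuous function $Z$.
\end{proof}

In particular $\|u(\cdot,\e_{k})\|/\e_{k}=|\nu_{k}|(\|Z\|+o(1))\to\infty$, which is the
first assertion of item 3. For the second one we need an a priori bound in the complex
domain.

\begin{lemma}\label{lem:5.2}
Let $g$ be a polynomial, $n\ge3$ and $0<s\le\xi$. If $0<\e<\e_{0}$ and $u(\cdot,\e)$
extends holomorphically to $\Sigma_{s}$, then $|u(\cdot,\e)|\le C\e^{-1/2}$ on
$\Sigma_{s/2}$, with $C$ depending on $s$ but not on $\e$.
\end{lemma}

\begin{proof}
By analytic continuation $g(c_{0}+u)=f-\p^{2}u-\g\p u$ in $\Sigma_{s}$. Since $g$ has
degree at least $3$, one has $|x|^{3}\le C(1+|g(c_{0}+x)|)$ for all $x\in\CCC$. Let
$s_{i}=(3/4-2^{-i-2})s$ for $i\ge0$, and let $\Lambda_{i}$ be the larger of $1$ and
$\sup_{\Sigma_{s_{i}}}|u|$. For fixed $\e$ the sequence $\Lambda_{i}$ is bounded,
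because $s_{i}<3s/4$. Cauchy's estimates give
\[
\Lambda_{i}^{3}\le C\,4^{i}\e^{-1}\Lambda_{i+1} .
\]
Iterating this inequality we obtain
\[
\log\Lambda_{0}\le\sum_{i\ge0}3^{-i-1}\log(C\,4^{i}/\e)\le\tfrac12\log(1/\e)+C .
\]
Since $s_{0}=s/2$, this is the assertion.
\end{proof}

Let $g$ be a polynomial and $n\ge3$. Suppose that $u(\cdot,\e_{k})$ extends
holomorphically to $\Sigma_{s}$ for infinitely many $k$; we may assume $s\le\xi$. Fix
$j\in\ZZZ$, and let $Z_{j}$ be the $j$-th Fourier coefficient of $Z$. By Lemma
\ref{lem:5.1}, the Fourier coefficient $u_{j\nu_{k}}$ of $u(\cdot,\e_{k})$ satisfies
$u_{j\nu_{k}}/\delta_{k}\to Z_{j}$. On the other hand, Lemma \ref{lem:5.2} gives, for
those $k$,
\[
\frac{|u_{j\nu_{k}}|}{\delta_{k}}
\le\frac{C\,\ee^{-s|j||\nu_{k}|/2}}{\e_{k}^{1/2}\,\delta_{k}}
=C|\nu_{k}|^{1/2}\exp\Big(\Big(\frac{3\xi}{2n}-\frac{s|j|}{2}\Big)|\nu_{k}|\Big) .
\]
Hence $Z_{j}=0$ for $|j|>3\xi/(ns)$, and $Z$ is a trigonometric polynomial. This is
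impossible, since for $n\ge3$ the function $Z$ is not differentiable at $\theta=\pi/2$.
The proof of Theorem \ref{thm:3} is complete.

\end{document}
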